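\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\def\Prob{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Exp{{\mathbb E}}
\def\Var{{\rm Var}}
\def\conv{{\rm conv}}
\def\M{{\mathcal M}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title{\textbf{On the optimal objective value of random linear programs:\\
a short proof by the perceptron algorithm}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $z^*$ be the supremum of $\langle c,x\rangle$ over the polyhedron
$\{x\in\R^n:\,Ax\leq{\bf 1}\}$, where $c$ is a unit vector and the $m\times n$
matrix $A$ has independent subgaussian entries of mean zero and variance one.
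Bakhshi, Ostrowski and Tikhomirov proved that $\sqrt{2\log(m/n)}\,z^*\to1$ almost
surely when $n\to\infty$, $m/n\to\infty$ and $\log^{3/2}(m/n)\,\|c\|_\infty\to0$.
We give a short self-contained proof. The earlier arguments build a near-optimal
feasible point by block projections. We use the perceptron algorithm with a
constant step instead, and its analysis consists of one union bound and the
expansion of one square. The proof needs only
$\sqrt{\log(m/n)}\,\|c\|_\infty\to0$, and it gives an exceptional probability
which is exponentially small in $n$.
\end{abstract}

\section{Introduction}

\subsection{Problem setup and motivation}

Given a random $m\times n$ matrix $A$ and a non-random unit vector $c\in\R^n$,
we study the linear program
\begin{equation}\label{lp}
\begin{split}
&\text{maximize}\ \ \langle c,x\rangle\\
&\text{subject to}\ \ Ax\leq{\bf 1},\quad x\in\R^n,
\end{split}
\end{equation}
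with ${\bf 1}=(1,\dots,1)$. The origin is feasible, so the optimal objective
value $z^*$ is a well defined element of $[0,\infty]$.

Bakhshi, Ostrowski and Tikhomirov \cite{BOT} showed that $z^*$ is asymptotic to
$(2\log(m/n))^{-1/2}$ for subgaussian $A$ and delocalized $c$. The harder half of
their theorem is the lower bound. Already for Gaussian $A$, the best feasible
multiple of $c$ has objective value only about $(2\log m)^{-1/2}$. To replace $m$
by $m/n$, one has to start from an infeasible point and repair it, and each repair
may break other constraints. The purpose of this note is to show that
{\it the constraints can be repaired one at a time, in any order, by steps with a
common coefficient, and with no record of which constraints get broken on the way.}

\subsection{Notation}

The rows of $A$ are $a_1,\dots,a_m$. We abbreviate $m=m_n$ and set
$$
L:=\log(m/n),\qquad t:=\sqrt{2L}.
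$$
The symbols $O,o,\Omega,\omega$ have their usual meaning as $n\to\infty$. They may
depend on the fixed parameters $K,\varepsilon,\delta$, but they are always uniform
in the row and column indices and in the test vectors $k$ and $x$ appearing below.

\begin{definition}
We call a random variable $\xi$ {\it $K$--subgaussian} when
$\Exp\exp(\xi^2/K^2)\leq2$. A random variable, vector or matrix is
{\it $K$--standard} when its entries are independent and $K$--subgaussian, with
mean zero and variance one. The entries need not be identically distributed.
\end{definition}

\subsection{Theoretical guarantees}

\begin{theorem}[Main result]\label{th main}
Fix $K>0$, and let $m_n/n\to\infty$. For each $n$, let $A=A(n)$ be a $K$--standard
$m_n\times n$ matrix and let $c=c(n)$ be a non-random unit vector. Suppose that
$\sqrt{\log(m_n/n)}\,\|c\|_\infty\to0$. Then, for each fixed $\varepsilon>0$,
$$
\Prob\big\{1-\varepsilon\leq\sqrt{2\log(m_n/n)}\,z^*\leq1+\varepsilon\big\}
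\geq1-e^{-\Omega(n)}.
$$
Consequently, $\sqrt{2\log(m_n/n)}\,z^*\to1$ almost surely.
\end{theorem}

\begin{remark}
This contains the main result of \cite{BOT} (Theorem~1.2 there), which assumes
$\log^{3/2}(m_n/n)\,\|c\|_\infty\to0$ and gives probability $1-n^{-\omega(1)}$.
The two inequalities are Theorems~\ref{th lower} and~\ref{th upper} below. The
almost sure convergence follows from them by the Borel--Cantelli lemma.
\end{remark}

A few more lines recover the Gaussian statement \cite[Theorem~1.3]{BOT}.

\begin{theorem}[Gaussian entries]\label{th gauss}
Let $m_n/n\to\infty$, let $A(n)$ have independent standard Gaussian entries, and
let $c(n)$ be arbitrary non-random unit vectors. Then, for each fixed
$\varepsilon>0$, we have $|t\,z^*-1|\leq\varepsilon$ with probability
$1-n^{-\omega(1)}$.
\end{theorem}

\subsection{Review of related literature}

\subsubsection{Random linear programs}

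The lower bound in \cite{BOT} solves a linear system for a block of violated
constraints, then for the block spoiled by that correction, and so on. Its
analysis uses singular value estimates, majorizing nets, an induction over
shrinking blocks and a pairing of consecutive corrections. The upper bound there
combines moderate deviations with an estimate of the outer radius and a covering
argument.

The closest work to ours is that of Abdalla, Vershynin and Zou \cite{AVZ}. They
turn the block scheme into a deterministic theorem for matrices with a restricted
isometry property, again proved by an induction over blocks and a pairing of
corrections. They apply it using known restricted isometry estimates and a bound on
the total squared violation at the initial point. They obtain the limit in
probability under the condition $\sqrt{\log(m/n)}\,\|c\|_\infty\to0$, so this
weakening of the hypothesis is due to them. They also treat heavier tails, which
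we do not.

Our contribution is the proof of the lower bound in Section~\ref{sec lower}. Like
\cite{BOT,AVZ}, it starts at a multiple of $c$ and moves orthogonally to $c$. It
involves no blocks, matrix inverses, singular values or nets, and no estimate of
the number or size of the violations.

For Gaussian matrices with $m/n$ bounded, a regime not considered here, see
Stojnic \cite{Stojnic} and Montanari, Zhong and Zhou \cite{MZZ}.

\subsubsection{Convex feasibility problems}

Correcting one violated inequality at a time goes back to Agmon \cite{Agmon} and
to Motzkin and Schoenberg \cite{MS}. With a constant step it is Rosenblatt's
perceptron \cite{Rosenblatt}. Expanding the squared norm of the sum of the updates
is the device of Novikoff's convergence proof \cite{Novikoff}. That proof assumes
that a solution with a margin exists, whereas here existence is the conclusion.
Describing the output of the perceptron by the examples it has used is familiar in
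learning theory \cite{LW,GHW}, and counting multisets of vectors is familiar from
Maurey's empirical method \cite{Pisier}.

\subsubsection{Random convex hulls}

We claim no new idea for the upper bound. It is known that a point lies in the
convex hull of a large sample if every half-space containing it has sufficiently
large probability \cite{GKKMR,HLO}. Our two steps are a one-sided tail estimate
and a sample compression count in the sense of \cite{LW}. This is the plan of
\cite[Proposition~3.6 and Lemma~3.7]{AVZ}, and an earlier tail estimate of this
kind is \cite[Proposition~4.2]{BOT}. We prove the tail estimate by Cram\'er's
change of measure, chosen to put the barycenter on the boundary of the half-space.
The same device appears for log-concave measures in \cite[Section~3]{BGP}, where
Gr\"unbaum's lemma plays the role of our fourth moment bound; see also \cite{DFM}
for the discrete cube.

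\subsection{Organization of the paper}

Section~\ref{sec prelim} states the textbook facts on subgaussian variables that
we use. No result of the papers discussed above enters the proofs. The lower and
upper bounds are proved in Sections~\ref{sec lower} and~\ref{sec upper}, which are
independent of each other. Section~\ref{sec gauss} proves Theorem~\ref{th gauss}.

\section{Preliminaries}\label{sec prelim}

\subsection{Standard concentration for subgaussian variables}

We need the inequalities of Hoeffding and Bernstein in the following form; see
\cite[Propositions~2.5.2 and~2.6.1, Lemma~2.7.6 and Corollary~2.8.3]{V}.

\begin{prop}\label{prop standard}
For each $K>0$ there is $K_1=K_1(K)\geq1$ such that every $K$--standard vector
$\xi$, in any dimension $d$, has the following properties.
\begin{itemize}
\item[(a)] For each unit vector $y$, the variable $\langle\xi,y\rangle$ is
$K_1$--subgaussian, and
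$\Exp\,e^{\lambda\langle\xi,y\rangle}\leq e^{K_1\lambda^2}$ for all $\lambda\in\R$.
\item[(b)] $\Prob\big\{\big|\|\xi\|_2^2-d\big|>\delta d\big\}
\leq2\exp(-\delta^2d/K_1)$ for all $\delta\in(0,1)$.
\end{itemize}
\end{prop}

From now on $K_1$ denotes this constant.

\subsection{The logarithmic moment generating function}

\begin{lemma}\label{lem mgf}
Let $\xi$ be a $K$--standard variable, let $\Lambda(u):=\log\Exp\,e^{u\xi}$, and
let $|u|\leq1$. Under the probability measure with density $e^{u\xi-\Lambda(u)}$,
the variable $\xi$ has mean $\Lambda'(u)$, variance $\Lambda''(u)$ and fourth
central moment $O(1)$. Moreover,
$$
\Lambda(u)=\big(1+O(|u|)\big)\frac{u^2}{2},\qquad
\Lambda'(u)=\big(1+O(|u|)\big)u,\qquad
\Lambda''(u)=1+O(|u|).
$$
The implicit constants depend only on $K$.
\end{lemma}
\begin{proof}
Differentiation shows that $\Lambda'(u),\Lambda''(u),\Lambda'''(u)$ are the mean,
variance and third central moment under the new measure. Since $\Lambda\geq0$ by
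Jensen's inequality, the fourth moment under that measure is at most
$\Exp\,\xi^4e^{|\xi|}=O(1)$. Hence the third and fourth central moments are $O(1)$.
Now apply Taylor's formula with $\Lambda(0)=\Lambda'(0)=0$ and $\Lambda''(0)=1$.
\end{proof}

\section{The lower bound on $z^*$}\label{sec lower}

\begin{theorem}[Lower bound]\label{th lower}
In the setting of Theorem~\ref{th main}, for each fixed $\varepsilon\in(0,1)$ we
have $t\,z^*\geq1-\varepsilon$ with probability $1-e^{-\Omega(n)}$.
\end{theorem}

Split each row into its components along $c$ and orthogonal to $c$:
$$
g_i:=\langle a_i,c\rangle,\qquad b_i:=a_i-g_i\,c.
$$
We start at $x=c$ and subtract a fixed multiple of $b_i$ whenever
$\langle a_i,x\rangle$ is too large. The sum of the first $N$ offending inner
products turns out to depend only on how often each row was used, and not on the
order. This is the source of $\log(m/n)$: there are $m^N$ sequences of $N$ rows,
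but only about $(em/N)^N$ multisets, and $N$ will be of order $n/L$.

\subsection{An auxiliary result}

We encode multisets of $N$ rows by their multiplicities, and count repetitions by
$D$:
$$
\M_N:=\Big\{k\in\{0,1,2,\dots\}^m:\ \sum_i k_i=N\Big\},\qquad
D(k):=\sum_ik_i(k_i-1)=\|k\|_2^2-N.
$$

\begin{prop}\label{prop multisets}
In the setting of Theorem~\ref{th main}, fix $\delta\in(0,1)$. There are positive
integers $N=N(n)=O(n/L)$ such that, with probability $1-e^{-\Omega(n)}$, every
$k\in\M_N$ satisfies
\begin{gather}
(1-\delta)\,n\,\|k\|_2^2\leq\Big\|\sum_ik_ib_i\Big\|_2^2
\leq(1+\delta)\,n\,\|k\|_2^2,\label{eq norm}\\
\sum_ik_ig_i\leq(1+\delta)\,tN+2K_1t\,D(k).\label{eq sum}
\end{gather}
\end{prop}
\begin{proof}
First fix any $N\geq1$ and $k\in\M_N$. By Proposition~\ref{prop standard}(a),
applied to the columns of $A$, the vector $\xi:=A^\top k/\|k\|_2\in\R^n$ is
$K_1$--standard. We have
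$$
\Big\|\sum_ik_ib_i\Big\|_2^2=\|k\|_2^2\,\big(\|\xi\|_2^2-\langle\xi,c\rangle^2\big).
$$
Thus \eqref{eq norm} can fail only if $|\|\xi\|_2^2-n|>\delta n/2$ or
$\langle\xi,c\rangle^2>\delta n/2$. By Proposition~\ref{prop standard}, applied to
$\xi$, this has probability at most $4e^{-2\gamma n}$, where $\gamma>0$ depends
only on $K$ and $\delta$.

Next, since $t\|c\|_\infty\to0$, Lemma~\ref{lem mgf} gives
$$
\log\Exp\,e^{tg_i}=(1+o(1))\sum_j\frac{t^2c_j^2}{2}=(1+o(1))L.
$$
We use this for the at most $N$ rows with $k_i=1$. For the rows with $k_i\geq2$,
Proposition~\ref{prop standard}(a) gives
$\log\Exp\,e^{tk_ig_i}\leq K_1t^2k_i^2\leq2K_1t^2k_i(k_i-1)$. By independence,
$$
\log\Exp\exp\Big(t\sum_ik_ig_i\Big)\leq(1+o(1))NL+2K_1t^2D(k).
$$
As $t^2=2L$, Markov's inequality shows that \eqref{eq sum} fails with probability
at most $e^{-(1+2\delta-o(1))NL}$.

Now take $N:=\lceil\gamma n/L\rceil$. Since $\|c\|_\infty\geq n^{-1/2}$, the
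assumption on $c$ forces $L=o(n)$, so $NL=(\gamma+o(1))n$. For large $n$ we have
$N\leq m$, and
$$
|\M_N|=\binom{m+N-1}{N}\leq\Big(\frac{2em}{N}\Big)^N
\leq\Big(\frac{2eL}{\gamma}\,e^L\Big)^N=e^{(1+o(1))NL}.
$$
By the union bound, the probability that some $k\in\M_N$ violates \eqref{eq norm}
or \eqref{eq sum} is at most $4e^{-(\gamma-o(1))n}+e^{-(2\delta\gamma-o(1))n}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th lower}}

Put $\delta:=\varepsilon/(1+8K_1)<1/2$ and $\eta:=8K_1t/n$. Take $N$ from
Proposition~\ref{prop multisets}, and fix a realization of $A$ for which
\eqref{eq norm} and \eqref{eq sum} hold on all of $\M_N$. Run the following
algorithm.

\begin{center}
\fbox{\parbox{0.85\textwidth}{
Start with $x=c$. While there is an index $i$ with
$\langle a_i,x\rangle>(1+\varepsilon)t$, choose any such $i$ and replace $x$ by
$x-\eta\,b_i$.}}
\end{center}

We have $\langle c,x\rangle=1$ throughout. If the algorithm stops, then
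$x/((1+\varepsilon)t)$ is feasible for \eqref{lp}, and so
$t\,z^*\geq1/(1+\varepsilon)\geq1-\varepsilon$. We show that it stops after fewer
than $N$ steps.

Suppose that it makes $N$ steps, using the indices $i_1,\dots,i_N$, and let
$k\in\M_N$ list their multiplicities. Since
$\langle a_i,b_{i'}\rangle=\langle b_i,b_{i'}\rangle$, the condition for making the
$r$--th step reads
$$
(1+\varepsilon)t<g_{i_r}-\eta\sum_{q<r}\langle b_{i_r},b_{i_q}\rangle.
$$
Summing over $r\leq N$, we obtain
\begin{equation}\label{eq key}
(1+\varepsilon)\,tN<\sum_ik_ig_i
-\frac{\eta}{2}\bigg[\Big\|\sum_ik_ib_i\Big\|_2^2-\sum_ik_i\|b_i\|_2^2\bigg].
\end{equation}
Applied to the multiset consisting of $N$ copies of $i$, \eqref{eq norm} gives
$\|b_i\|_2^2\leq(1+\delta)n$. Applied to $k$, it then shows that the square bracket
is at least
$$
(1-\delta)\,n\,(N+D(k))-(1+\delta)\,nN\geq\frac n2\,D(k)-2\delta nN.
$$
By \eqref{eq sum} and the choice of $\eta$, the right hand side of \eqref{eq key}
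is therefore at most
$$
(1+\delta)\,tN+2K_1t\,D(k)-2K_1t\,D(k)+8K_1\delta\,tN=(1+\varepsilon)\,tN.
$$
This contradicts \eqref{eq key}, and the theorem is proved.\qed

\section{The upper bound on $z^*$}\label{sec upper}

\begin{theorem}[Upper bound]\label{th upper}
In the setting of Theorem~\ref{th main}, for each fixed $\varepsilon>0$ we have
$t\,z^*\leq1+\varepsilon$ with probability $1-e^{-\omega(n)}$.
\end{theorem}

Put
$$
s:=\frac{t}{1+\varepsilon},\qquad v_i:=a_i-sc.
$$
It is enough to show that $0\in\conv\{v_1,\dots,v_m\}$ with the stated probability.
Indeed, $sc$ is then a convex combination of the rows of $A$, so
$s\langle c,x\rangle\leq1$ for every feasible $x$.

\subsection{An auxiliary result}

\begin{prop}\label{prop depth}
In the setting of Theorem~\ref{th main}, uniformly over $i\leq m$ and non-random
$x\in\R^n$,
$$
\Prob\{\langle v_i,x\rangle\geq0\}\geq\exp\big(-(1+o(1))s^2/2\big).
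$$
\end{prop}
\begin{proof}
We may assume that $\|x\|_2=1$. Write $a_i=(\xi_1,\dots,\xi_n)$ and
$\Lambda_j(u):=\log\Exp\,e^{u\xi_j}$. Since $s\|c\|_\infty\to0$,
Lemma~\ref{lem mgf} and the intermediate value theorem provide, for large $n$,
numbers $\theta_j$ with $|\theta_j|\leq2s|c_j|$ and $\Lambda_j'(\theta_j)=sc_j$.
By the same lemma, $\theta_j=(1+o(1))sc_j$. Define a probability measure $\Q$ by
$$
d\Q:=e^W\,d\Prob,\qquad W:=\sum_j\big(\theta_j\xi_j-\Lambda_j(\theta_j)\big).
$$
Under $\Q$ the variables $\xi_j$ are independent, with means $sc_j$, variances
$1+o(1)$ and bounded fourth central moments. Hence
$$
\Exp_\Q W=\sum_j\big(\theta_jsc_j-\Lambda_j(\theta_j)\big)=(1+o(1))s^2/2,
\qquad\Var_\Q W=(1+o(1))s^2,
$$
and $Z:=\langle v_i,x\rangle=\sum_jx_j(\xi_j-sc_j)$ satisfies
$$
\Exp_\Q Z=0,\qquad\Exp_\Q Z^2=1+o(1),\qquad
\Exp_\Q Z^4\leq3(\Exp_\Q Z^2)^2+O\Big(\sum_jx_j^4\Big)=O(1).
$$
As $Z$ is centered, $\Exp_\Q\max(Z,0)=\frac12\Exp_\Q|Z|$. The Cauchy--Schwarz
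inequality and then H\"older's inequality give
$$
\Q\{Z\geq0\}\geq\frac{(\Exp_\Q|Z|)^2}{4\,\Exp_\Q Z^2}
\geq\frac{(\Exp_\Q Z^2)^2}{4\,\Exp_\Q Z^4}\geq2\kappa
$$
for some $\kappa=\kappa(K)>0$. By Chebyshev's inequality,
$\Q\{W>\Exp_\Q W+s^{3/2}\}=O(1/s)$, which is less than $\kappa$ for large $n$.
Therefore
\[
\Prob\{Z\geq0\}=\Exp_\Q\big(e^{-W}{\bf 1}_{\{Z\geq0\}}\big)
\geq\kappa\exp\big(-\Exp_\Q W-s^{3/2}\big)=\exp\big(-(1+o(1))s^2/2\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th upper}}

For a set $I$ of $n+1$ row indices, let $w_I$ be the point of
$\conv\{v_i:\,i\in I\}$ nearest to the origin. Suppose that
$0\notin\conv\{v_1,\dots,v_m\}$, and let $w\neq0$ be the point of this hull nearest
to the origin. Then $\langle v_i,w\rangle\geq\|w\|_2^2>0$ for all $i$. By
Carath\'eodory's theorem, $w\in\conv\{v_i:\,i\in I\}$ for some $I$, and then
$w=w_I$. So, for some $I$,
\begin{equation}\label{eq separate}
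\langle v_i,w_I\rangle>0\quad\text{for all }i\notin I.
\end{equation}

Fix $I$ and condition on the rows indexed by $I$. This determines $w_I$ and leaves
the other rows independent. Since $s^2/2=L/(1+\varepsilon)^2$,
Proposition~\ref{prop depth} with $x=-w_I$ shows that, for large $n$, each
inequality in \eqref{eq separate} fails with probability at least
$p:=e^{-L/(1+\varepsilon)}$. Using $m=ne^L$ and $L\to\infty$, we conclude that
$$
\Prob\big\{0\notin\conv\{v_1,\dots,v_m\}\big\}
\leq\binom{m}{n+1}(1-p)^{m-n-1}
\leq\exp\Big((n+1)(L+1)-\frac n2\,e^{\varepsilon L/(1+\varepsilon)}\Big)
=e^{-\omega(n)}.
$$
This proves Theorem~\ref{th upper} and completes the proof of
Theorem~\ref{th main}.\qed

\section{The Gaussian setting}\label{sec gauss}

\begin{proof}[Proof of Theorem~\ref{th gauss}]
Section~\ref{sec upper} used the assumption on $c$ only through
Proposition~\ref{prop depth}. For Gaussian rows its conclusion holds for every $c$:
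if $\|x\|_2=1$ and $g$ is standard Gaussian, then
$\Prob\{\langle v_i,x\rangle\geq0\}\geq\Prob\{g\geq s\}=\exp(-(1+o(1))s^2/2)$.
This gives the upper bound.

For the lower bound, rotation invariance lets us take $c=n^{-1/2}(1,\dots,1)$.
Along those $n$ for which $L\leq\sqrt n$, Theorem~\ref{th lower} applies. For the
other $n$, the point $c/((1+\varepsilon)t)$ is itself feasible outside an event of
probability at most
$me^{-(1+\varepsilon)^2L}\leq ne^{-2\varepsilon\sqrt n}=n^{-\omega(1)}$.
\end{proof}

\section{Conclusion}

Both bounds on $z^*$ come from the same balance. A failure of either one is
witnessed by a short list of rows: the rows used by the perceptron, or the rows
spanning the nearest point of the convex hull. Choosing such a list costs about
$\log(m/n)$ in entropy per row, and the tails of a row in the direction $c$ are
Gaussian on the logarithmic scale. The proof of the lower bound also shows that,
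with probability $1-e^{-\Omega(n)}$, a feasible point of value at least
$(1-\varepsilon)(2\log(m/n))^{-1/2}$ is found in $O(n/\log(m/n))$ single-row
updates, whatever rule selects the violated constraint.

\end{document}
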